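\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A Short Proof of the Wang--Xin Theorem on Subsonic Jet Flows for a Given Surrounding Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Xin determined the lengths of a straight convergent nozzle from which a subsonic jet
with prescribed mass flux and surrounding pressure can issue, and proved that the jet is unique,
in a class defined by a lower bound on the speed and an upper bound on the potential.
We give a short, self-contained proof of their theorem with the same hypotheses and conclusions.
The problem in the potential plane is treated in weak form.
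Its comparison principle follows by testing with two explicit weights.
A single hole-filling estimate then gives existence, continuous dependence,
and continuity of the velocity at the lip of the nozzle.
The proof needs no dual problem, no barrier at the lip and no approximating domains.
The regularity and convexity of the jet are recovered as well.
\\[6pt]
{\sl Keywords:} Free boundary, Subsonic jet, Comparison principle, Weak solution.
\\
{\sl 2020 MR Subject Classification:} 35R35 76G25 35J66
\end{abstract}

\section{Introduction}

This paper is about a steady subsonic jet that leaves a finite nozzle and enters a gas of known pressure.
The classical background is described in \cite{Bers}.
Alt, Caffarelli and Friedman \cite{ACF} constructed infinitely long compressible jets by a variational method,
which has since been extended to other nozzles and to rotational flows \cite{CDX,LSTX}.
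Wang and Xin \cite{WX} prescribed both the mass flux and the surrounding pressure.
Their jet is bounded, and its free boundary consists of a streamline and an equipotential line.
Divergent nozzles were considered later in \cite{NWG}.
Our aim is to simplify the proof of the main theorem of \cite{WX}, of which we know no other proof.

An irrotational flow of a polytropic gas with exponent $\gamma>1$ is described by a potential $\varphi$.
With $q=|\nabla\varphi|$, its density and pressure are
$$
\rho(q^2)=\Big(1-\frac{\gamma-1}{2}q^2\Big)^{1/(\gamma-1)},\qquad P(\rho)=\rho^\gamma/\gamma ,
$$
and it is subsonic where $q<c_*=\sqrt{2/(\gamma+1)}$.
Write $z=x+iy$, and let $0<\vartheta<\pi/2$ and $0\le R<R_0$.
The upper half of the nozzle has the inlet and the wall
$$
\Gamma_{\rm in}=\{-R_0e^{it}:-\vartheta\le t\le0\},\qquad
\Gamma_{\rm w}=\{-re^{-i\vartheta}:R\le r\le R_0\}.
$$
A free streamline $\Gamma_{\rm ws}$ runs from the lip $z_1=-Re^{-i\vartheta}$ to a point $z_2$,
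and a free outlet $\Gamma_{\rm out}$ runs from $z_2$ to the $x$-axis.
Together with a segment $\Gamma_0$ of the axis, these arcs bound the flow region $\Omega$.
Given the flux $m$ and the pressure $P_e$, one looks for $\Omega$, $\varphi$ and a constant $\xi$ such that
\begin{align}
\label{p1}
&\operatorname{div}(\rho(|\nabla\varphi|^2)\nabla\varphi)=0\quad\mbox{in }\Omega,
\\
\label{p2}
&-\int_{\Gamma_{\rm in}}\rho(|\nabla\varphi|^2)\nabla\varphi\cdot\nu\,dl=m,
\\
\label{p3}
&\varphi=0\quad\mbox{on }\Gamma_{\rm in},\qquad \varphi=\xi\quad\mbox{on }\Gamma_{\rm out},
\\
\label{p4}
&\nabla\varphi\cdot\nu=0\quad\mbox{on }\Gamma_0\cup\Gamma_{\rm w}\cup\Gamma_{\rm ws},
\\
\label{p5}
&P(\rho(|\nabla\varphi|^2))=P_e\quad\mbox{on }\Gamma_{\rm ws}\cup\Gamma_{\rm out},
\end{align}
where $\nu$ is the outer unit normal.

In the potential plane this becomes a mixed boundary value problem on a rectangle.
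It has two parameters, the potential $\zeta$ at the lip and the potential $\xi$ at the outlet.
There are two difficulties. The nonlinear Robin condition at the inlet has the wrong sign for the maximum principle,
and a Dirichlet condition meets a Neumann condition at the lip.
Most of \cite{WX} is spent on them.
Comparison is proved there through a dual problem, which is solved by singular barriers and a contraction argument.
Existence uses rounded domains and sign estimates for the derivatives of the speed.
Continuity at the lip uses an iterated family of barriers,
and continuous dependence on $(\zeta,\xi)$ uses two more duality arguments.

We replace these steps, Propositions 3.1--3.5 and 4.1 of \cite{WX}, by two short arguments.
First, we test the difference of two solutions with its regularized sign times a weight that depends only on $\varphi$.
For a linear weight everything reduces to an integral over the inlet,
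and the lower bound on the speed is exactly what gives this integral a sign.
The argument applies to each component of the set where one solution exceeds the other,
so it also controls the length of the nozzle.
Second, a hole-filling estimate bounds the H\"older norm of solutions uniformly in $(\zeta,\xi)$.
Existence and continuous dependence then follow from one compact map.

From \cite{WX} we keep the potential plane, the linear upper bound in \eqref{bound}, the shooting in $\xi$,
and the idea of comparing two jets through the planar topology of the sign sets of their difference
(Theorem 4.2(v) there; see also \cite{CG} for a recent use of sign sets for incompressible jets).
Testing with a regularized sign is a standard device for quasilinear equations \cite{CC,CM},
and hole filling is due to Widman \cite{Widman}.
General regularity results for mixed problems can be found in \cite{Shamir,ER}, but we do not use them.

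From elliptic theory we use only the following textbook facts \cite{GT,Lieberman,Morrey}:
\begin{itemize}
\item the local Schauder estimates, in the interior and at a flat boundary carrying a single Dirichlet or conormal condition;
\item the maximum principles and Hopf's lemma, recalling that at a zero of a nonnegative solution
no sign is required of the zeroth order coefficient;
\item Morrey's lemma: if $D$ is a rectangle, $0<\alpha<1$, $u\in H^1(D)$ and
$\int_{D\cap B_r}|\nabla u|^2\le M^2r^{2\alpha}$ for all discs $B_r$,
then $[u]_{C^\alpha(\overline D)}\le C(D,\alpha)M$.
\end{itemize}

The theorems and the weak formulation are given in \S\,2.
We solve the fixed boundary problem in \S\,3 and the free boundary problem in \S\,4.

\section{Main results and formulation in the potential plane}

\subsection{Main results}

Let $P(\rho(c_*^2))<P_e<1/\gamma$. Define $c_e\in(0,c_*)$ and $c_l\in(0,c_e)$ by
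\begin{equation}
\label{cl}
P(\rho(c_e^2))=P_e,\qquad
\rho(c_l^2)\int_{c_l}^{c_e}\frac{\rho(s^2)+2s^2\rho'(s^2)}{s\rho^2(s^2)}\,ds=1 .
\end{equation}
The left side of the second equation decreases strictly from $+\infty$ to $0$ as $c_l$ runs through $(0,c_e)$,
so $c_l$ is well defined.

\begin{definition}
\label{def}
A solution of \eqref{p1}--\eqref{p5} is a pair $(\varphi,\Omega)$ satisfying these equations, where
$\Omega$ is the Jordan domain on the nozzle side of $\Gamma_{\rm in}$ bounded by
$\Gamma_{\rm in},\Gamma_{\rm w},\Gamma_{\rm ws},\Gamma_{\rm out},\Gamma_0$,
the arcs $\Gamma_{\rm ws}$ (possibly a point) and $\Gamma_{\rm out}$ are $C^1$, and
$$
\varphi\in C^2(\overline\Omega\setminus\{z_1,z_2\})\cap H^2(\Omega)\cap C^1(\overline\Omega),\qquad
0<\inf_\Omega|\nabla\varphi|\le\sup_\Omega|\nabla\varphi|<c_* .
$$
It is called admissible if $\inf_\Omega|\nabla\varphi|\ge c_l$ and $\sup_\Omega\varphi\le R_0c_l$.
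\end{definition}

\begin{theorem}[{\cite[Theorem 2.1]{WX}}]
\label{main}
Let $P(\rho(c_*^2))<P_e<1/\gamma$ and
\begin{equation}
\label{m}
R_0\vartheta c_l\rho(c_l^2)<m<R_0\vartheta c_e\rho(c_e^2),
\end{equation}
and put $\hat R=m/(\vartheta c_e\rho(c_e^2))$.
There is $R_*\in(\hat R,R_0]$, depending only on $R_0,\vartheta,P_e,m,\gamma$,
such that \eqref{p1}--\eqref{p5} has exactly one admissible solution for $R\in[\hat R,R_*]\cap[\hat R,R_0)$,
and none for $R\in[0,\hat R)\cup(R_*,R_0)$.
\end{theorem}

The further properties found in \cite{WX} take little extra work.
We prove them in \S\,4.3, after the proof of Theorem \ref{main} is complete.

\begin{theorem}[{\cite[Theorem 2.2]{WX}}]
\label{props}
Let $(\varphi,\Omega)=(\varphi_R,\Omega_R)$ be the solution in Theorem \ref{main}.
Write $z_k=x_k+iy_k$, and let $\alpha\in(0,1/2)$ be arbitrary.

{\rm(i)} $\Gamma_{\rm ws}$ and $\Gamma_{\rm out}$ are graphs $y=W(x)$ and $x=J(y)$, with
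$$
W\in C^\infty(x_1,x_2)\cap C^{1,1}_{\rm loc}((x_1,x_2])\cap C^{1,\alpha}([x_1,x_2]),\qquad
J\in C^\infty([0,y_2))\cap C^{1,1}([0,y_2]).
$$
In the open intervals, $-\tan\vartheta<W'<0<W''$, $0<J'<\tan\vartheta$ and $J''>0$.
The arc $\Gamma_{\rm ws}$ degenerates exactly when $R=\hat R$.

{\rm(ii)} $\varphi\in C^\infty(\overline\Omega\setminus\{z_1,z_2\})\cap
C^{1,1}_{\rm loc}(\overline\Omega\setminus\{z_1\})\cap C^{1,\alpha}(\overline\Omega)$.
In $\Omega$ one has $c_l<|\nabla\varphi|<c_e$ and $-\varphi_x\tan\vartheta<\varphi_y<0$.

{\rm(iii)} If $R=R_*<R_0$, then $\sup_\Omega\varphi=R_0c_l$.

{\rm(iv)} As $R'\to R$, $\Omega_{R'}\to\Omega_R$ in the Hausdorff distance and
$\sup_{\Omega_{R'}\cap\Omega_R}|\nabla\varphi_{R'}-\nabla\varphi_R|\to0$.

{\rm(v)} $\sup_{\Omega_R}\varphi_R$ is strictly increasing in $R$.
\end{theorem}

\subsection{Formulation in the potential plane}

Instead of the speed $q\in(0,c_*)$ we use the unknown
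$$
U=\int_q^{c_e}\frac{\rho(s^2)+2s^2\rho'(s^2)}{s\rho^2(s^2)}\,ds .
$$
The integrand is positive, so $q=q(U)$ is smooth and decreasing. Define smooth positive functions $b$ and $f$ by
$$
b(U)=\frac{\rho^3(q^2)}{\rho(q^2)+2q^2\rho'(q^2)},\qquad f(U)=\frac1{R_0q\rho(q^2)};
\qquad\mbox{then}\quad f'(U)=\frac1{R_0q}.
$$
Put $\ell=R_0c_l$, and let $U_l$ be the value of $U$ at $q=c_l$.
By \eqref{cl}, $U_l=1/\rho(c_l^2)=\ell f(U_l)$. Since $\ell f'=c_l/q$,
\begin{equation}
\label{key}
s-\ell f(s)\ \mbox{ is strictly increasing on $[0,U_l]$ and vanishes at $s=U_l$.}
\end{equation}

Write $\nabla\varphi=q(\cos\theta,\sin\theta)$, and define the stream function by
$\nabla\psi=\rho q(-\sin\theta,\cos\theta)$. Equivalently,
\begin{equation}
\label{dz}
dz=\frac{e^{i\theta}}{q}\Big(d\varphi+\frac{i}{\rho}\,d\psi\Big).
\end{equation}
The form on the right is closed if and only if Chaplygin's equations hold:
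\begin{equation}
\label{chap}
\theta_\varphi=-b(U)U_\psi,\qquad\theta_\psi=U_\varphi .
\end{equation}

To compare solutions on different rectangles, we extend them by zero to the half strip $S=(0,\infty)\times(0,m)$.
Let
$$
\mathscr P=\{p=(\zeta,\xi):0<\zeta\le\xi\le\ell\},
$$
and write $p_1\le p_2$ if $\zeta_1\le\zeta_2$ and $\xi_1\le\xi_2$. For $p\in\mathscr P$ set
$$
D_p=(0,\xi)\times(0,m),\qquad
\Sigma_p=\big([\zeta,\infty)\times\{m\}\big)\cup\big([\xi,\infty)\times[0,m]\big).
$$
We call $I=\{0\}\times[0,m]$ the inlet, $[0,\zeta]\times\{m\}$ the wall and $[0,\xi]\times\{0\}$ the axis.
Let $H_p$ be the closure of $C_c^\infty(\overline S\setminus\Sigma_p)$ in $H^1(S)$.
A function in $H^1(S)\cap C(\overline S)$ lies in $H_p$ exactly when it vanishes on $\Sigma_p$
(for sufficiency, subtract its truncation at the levels $\pm\varepsilon$ and mollify).

\begin{definition}
A solution of the fixed boundary problem $(F_p)$ is a function $U\in H_p\cap C(\overline S)$ such that $0\le U\le U_l$ and
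\begin{equation}
\label{weak}
\int_S\big(U_\varphi\eta_\varphi+b(U)U_\psi\eta_\psi\big)=\int_If(U)\eta\,d\psi
\qquad\mbox{for all }\eta\in H_p .
\end{equation}
Its inlet angle and wall length are
$$
\Theta=\int_If(U)\,d\psi,\qquad L=\int_0^\zeta\frac{d\varphi}{q(U(\varphi,m))}.
$$
\end{definition}

Thus $U_{\varphi\varphi}+(b(U)U_\psi)_\psi=0$ in $D_p$, with $-U_\varphi=f(U)$ on the inlet,
$U_\psi=0$ on the axis and the wall, and $U=0$ on $\Sigma_p$.

\begin{lemma}
\label{reduction}
An admissible solution of \eqref{p1}--\eqref{p5} yields a point $p\in\mathscr P$ and a solution $U$ of $(F_p)$
with $\Theta=\vartheta$ and $L=R_0-R$. The pair $(p,U)$ determines the flow.
\end{lemma}

\begin{proof}
Normalize $\psi=0$ on $\Gamma_0$. Then $\psi=m$ on $\Gamma_{\rm w}\cup\Gamma_{\rm ws}$ by \eqref{p2} and \eqref{p4}.
Since $\nabla\varphi\ne0$, on each boundary arc one of $\varphi,\psi$ is constant and the other is strictly monotone.
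Hence $0\le\psi\le m$ on $\partial\Omega$, and also in $\Omega$, where $\psi$ has no critical point.
So $\nabla\psi$ points outward on $\Gamma_{\rm w}$ and $\Gamma_{\rm ws}$.
This means that $\varphi$ increases along both arcs, from $0$ to $\zeta=\varphi(z_1)$ and then to $\xi$.
Thus $p=(\zeta,\xi)\in\mathscr P$, and $(\varphi,\psi)$ maps $\partial\Omega$ homeomorphically onto $\partial D_p$.
The Jacobian $\rho q^2$ is positive, so the map is open in $\Omega$ and its degree counts preimages.
It is therefore a homeomorphism of $\overline\Omega$ onto $\overline D_p$, and a diffeomorphism inside.

It follows that $U,\theta\in H^1(D_p)\cap C(\overline D_p)$ satisfy \eqref{chap}; we take $\theta(0,0)=0$.
By \eqref{p5}, the extension of $U$ by zero lies in $H_p$.
The angle $\theta$ is constant on the axis and on the wall.
On the inlet $z=-R_0e^{i\theta}$, so \eqref{dz} gives $\theta_\psi=-f(U)$ there. In particular $\Theta=\vartheta$.
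For $\eta\in C_c^\infty(\overline S\setminus\Sigma_p)$, the left side of \eqref{weak} equals
$$
\int_{D_p}d\eta\wedge d\theta=\oint_{\partial D_p}\eta\,d\theta=\int_If(U)\eta\,d\psi ,
$$
which proves \eqref{weak}. Taking $\eta=\min\{U,0\}$ gives $U\ge0$, and $q\ge c_l$ gives $U\le U_l$.
By \eqref{dz}, $L$ is the length $R_0-R$ of $\Gamma_{\rm w}$.
Finally, $\theta$ and $z$ are recovered from $U$ by \eqref{chap}, \eqref{dz} and $z(0,0)=-R_0$.
\end{proof}

\section{Well-posedness of the fixed boundary problem}

In this section $C$ denotes constants that depend only on $R_0,P_e,m,\gamma$.

\subsection{Comparison principle}

\begin{proposition}
\label{comparison}
Let $U_1$ and $U_2$ solve $(F_{p_1})$ and $(F_{p_2})$.
Then every connected component of $\{U_1>U_2\}\subset\overline S$ meets $\Sigma_{p_2}\setminus\Sigma_{p_1}$.
In particular, $U_1\le U_2$ if $p_1\le p_2$.
\end{proposition}

\begin{proof}
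A component $G$ is relatively open in $\overline S$, and it misses $\Sigma_{p_1}$ because $U_2\ge0$.
Suppose that it also misses $\Sigma_{p_2}$.
Then $w=(U_1-U_2)\mathbf 1_G\ge0$ is continuous and belongs to $H_{p_1}\cap H_{p_2}$.
Let $\omega=\omega(\varphi)$ be smooth and nonnegative on $[0,\ell]$, and put $h_\varepsilon=\min\{w/\varepsilon,1\}$.
Test both equations with $\omega h_\varepsilon$ and subtract:
\begin{multline*}
\int_S\omega'w_\varphi h_\varepsilon
+\frac1\varepsilon\int_{\{0<w<\varepsilon\}}\omega
\Big[w_\varphi^2+b(U_1)w_\psi^2+\big(b(U_1)-b(U_2)\big)(U_2)_\psi w_\psi\Big]
\\
=\omega(0)\int_I\big(f(U_1)-f(U_2)\big)h_\varepsilon\,d\psi .
\end{multline*}
Since $b$ is positive and Lipschitz on $[0,U_l]$, Young's inequality bounds the square bracket below by
$-C\varepsilon^2|\nabla U_2|^2$. Letting $\varepsilon\to0$, we get
\begin{equation}
\label{kato}
\int_S\omega'w_\varphi\le\omega(0)\int_{I\cap G}\big(f(U_1)-f(U_2)\big)\,d\psi .
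\end{equation}
For $\omega=\ell-\varphi$ this reads
$$
\int_{I\cap G}\Big[\big(U_1-\ell f(U_1)\big)-\big(U_2-\ell f(U_2)\big)\Big]d\psi\le0 .
$$
The integrand is positive by \eqref{key}, so $I\cap G=\emptyset$.
For $\omega=\ell^2-\varphi^2$, integration by parts now turns \eqref{kato} into $2\int_Sw\le0$.
This contradicts $w>0$ in $G$.
The last assertion holds because $p_1\le p_2$ implies $\Sigma_{p_2}\subset\Sigma_{p_1}$.
\end{proof}

\subsection{The linear problem}

Equip $\mathscr K=\{v\in C(\overline S):0\le v\le U_l,\ v=0\mbox{ for }\varphi\ge\ell\}$ with the supremum norm.
Let $p\in\mathscr P$ and $v\in\mathscr K$.
Functions in $H_p$ vanish for $\varphi\ge\ell$, so they obey Poincar\'e and trace inequalities uniformly in $p$.
By the Lax--Milgram theorem there is a unique $U=T(p,v)\in H_p$ with
\begin{equation}
\label{linear}
\int_S\big(U_\varphi\eta_\varphi+b(v)U_\psi\eta_\psi\big)=\int_If(v)\eta\,d\psi
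\qquad\mbox{for all }\eta\in H_p ,
\end{equation}
and $\|U\|_{H^1(S)}\le C$.

\begin{proposition}
\label{lin}
There is $\alpha_0\in(0,1)$, independent of $p$ and $v$, such that $U=T(p,v)$ satisfies
\begin{gather}
\label{bound}
0\le U\le f(U_l)(\xi-\varphi)^+\le U_l,
\\
\label{morrey}
\int_{S\cap B_r}|\nabla U|^2\le Cr^{2\alpha_0}\qquad\mbox{for every disc }B_r .
\end{gather}
The map $T:\mathscr P\times\mathscr K\to\mathscr K$ is continuous and has relatively compact range.
\end{proposition}

\begin{proof}
The function $\overline U=f(U_l)(\xi-\varphi)^+$ satisfies the identity \eqref{linear} with $f(U_l)\ge f(v)$ in place of $f(v)$.
Testing with $\min\{U,0\}$ and $(U-\overline U)^+$ gives $0\le U\le\overline U$,
and $\overline U\le\ell f(U_l)=U_l$.

To prove \eqref{morrey}, extend $U$, $v$ and $\Sigma_p$ to the plane by repeated even reflection in the sides of $S$.
Every point of the extended set $\Sigma$ lies on a half line contained in $\Sigma$.
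With $g=f(v(0,\psi))\operatorname{sgn}\varphi$, which is bounded, \eqref{linear} becomes
$$
\int_{\mathbb R^2}\big((U_\varphi+g)\eta_\varphi+b(v)U_\psi\eta_\psi\big)=0
$$
for $\eta\in C_c^\infty(\mathbb R^2\setminus\Sigma)$, and hence for compactly supported $H^1$ limits of such functions.
Fix any center, and put $E(r)=\int_{B_r}|\nabla U|^2$. For $r\le1$ choose an annulus $N$ and a constant $k$ as follows.
\begin{itemize}
\item If $B_{2r}$ misses $\Sigma$, let $N=B_{2r}\setminus B_r$ and let $k$ be the mean of $U$ over $N$.
\item Otherwise let $N=B_{3r}\setminus B_{2r}$ and $k=0$. Each of the concentric circles in $N$ then meets $\Sigma$.
\end{itemize}
Poincar\'e's inequality, on $N$ in the first case and on each circle in the second, gives
$\int_N(U-k)^2\le Cr^2\int_N|\nabla U|^2$.
Let $\chi$ be a cutoff equal to $1$ on the inner disc of $N$, compactly supported in the outer disc,
with $|\nabla\chi|\le C/r$. In both cases $\chi^2(U-k)$ is a test function, and Young's inequality yields
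$$
E(r)\le\frac C{r^2}\int_N(U-k)^2+Cr^2\le C\big(E(3r)-E(r)\big)+Cr^2 .
$$
Thus $E(r)\le\kappa E(3r)+r^2$ with $\kappa=C/(C+1)<1$.
Choose $\alpha_0\in(0,1)$ with $9^{\alpha_0}\kappa<1$. Since $E(3)\le C$, iteration gives \eqref{morrey}.
By Morrey's lemma and \eqref{bound}, the range of $T$ is a relatively compact subset of $\mathscr K$.

Finally let $(p_n,v_n)\to(p,v)$.
Every subsequence of $T(p_n,v_n)$ has a further subsequence converging uniformly and weakly in $H^1(S)$.
The limit vanishes on $\Sigma_p$, so it lies in $H_p$.
It satisfies \eqref{linear}, because each $\eta\in C_c^\infty(\overline S\setminus\Sigma_p)$ lies in $H_{p_n}$ for large $n$.
Hence the limit is $T(p,v)$.
\end{proof}

\subsection{Existence and continuous dependence of solutions}

\begin{proposition}
\label{fixed}
For each $p\in\mathscr P$ the problem $(F_p)$ has a unique solution $U_p$, and $p\mapsto U_p\in\mathscr K$ is continuous.
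The solution satisfies \eqref{bound} and \eqref{morrey}, is smooth on $\overline D_p\setminus\{(\zeta,m),(\xi,m)\}$,
and is positive on $\overline S\setminus\Sigma_p$.
\end{proposition}

\begin{proof}
The solutions are the fixed points of $T(p,\cdot)$ in the closed convex set $\mathscr K$.
One exists by Schauder's fixed point theorem, and it is unique by Proposition \ref{comparison}.
If $p_n\to p$, the sequence $U_{p_n}=T(p_n,U_{p_n})$ is relatively compact and each of its limit points is fixed by $T(p,\cdot)$.
Hence $U_{p_n}\to U_p$.

Reflect $U=U_p$ evenly in the axis and the wall.
Apart from $(\zeta,m)$ and $(\xi,m)$, each point of $\overline D_p$ is then either interior,
or lies on a flat boundary carrying just one of the conditions $U=0$ and $-U_\varphi=f(U)$.
As $U$ is H\"older continuous, repeated use of the Schauder estimates gives smoothness there.
On the inlet $U>0$, because $U_\varphi<0$ there and $U\ge0$ in $S$.
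The strong maximum principle for the reflected function gives $U>0$ on the rest of $\overline S\setminus\Sigma_p$.
\end{proof}

\section{Free boundary problem}

By Proposition \ref{fixed}, the inlet angle $\Theta(p)$ and the wall length $L(p)$ of $U_p$ are continuous on $\mathscr P$.

\subsection{Return to the physical plane}

\begin{lemma}
\label{return}
If $\Theta(p)=\vartheta$, then $U_p$ comes from an admissible solution of \eqref{p1}--\eqref{p5} with $R=R_0-L(p)>0$.
\end{lemma}

\begin{proof}
The equation for $U=U_p$ allows us to define $\theta$ by \eqref{chap} and $\theta(0,0)=0$.
Since $|\nabla\theta|\le C|\nabla U|$, \eqref{morrey} and Morrey's lemma give $\theta\in H^1(D_p)\cap C(\overline D_p)$.
Go around $\partial D_p$ clockwise from the origin.
On the inlet $\theta$ decreases from $0$ to $-\Theta(p)=-\vartheta$, and on the wall it is constant.
Along $\Sigma_p\cap\partial D_p$ it is nondecreasing, since $U$ attains its minimum there.
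On the axis it equals $0$.
The maximum principle for $(\theta_\varphi/b(U))_\varphi+\theta_{\psi\psi}=0$ therefore gives
\begin{equation}
\label{angle}
-\vartheta<\theta<0\quad\mbox{in }D_p .
\end{equation}

Define $z\in C^1(\overline D_p)$ by \eqref{dz} and $z(0,0)=-R_0$.
Along a line segment in $\overline D_p$, the quantity $d\varphi+i\,d\psi/\rho$ stays in one closed quadrant.
By \eqref{angle}, $dz$ then stays in a sector of opening $\pi/2+\vartheta<\pi$.
Projecting on the bisector and using $\rho\le1$ and $q\le c_e$, we find
\begin{equation}
\label{inj}
|z(X)-z(X')|\ge c_e^{-1}\cos(\pi/4+\vartheta/2)\,|X-X'|,\qquad X,X'\in\overline D_p .
\end{equation}
So $z$ is a bi-Lipschitz $C^1$ diffeomorphism onto the closure of a Jordan domain $\Omega$.

On the inlet $d(z+R_0e^{i\theta})=0$, so its image is $\Gamma_{\rm in}$.
The axis is mapped into the $x$-axis.
The wall is mapped onto the segment from $-R_0e^{-i\vartheta}$ to $-Re^{-i\vartheta}$, where $R=R_0-L(p)$.
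Here $R>0$, because $y_\psi=\cos\theta/(\rho q)>0$.
The images of $[\zeta,\xi]\times\{m\}$ and $\{\xi\}\times[0,m]$ are $C^1$ arcs $\Gamma_{\rm ws}$ and $\Gamma_{\rm out}$ on which $q=c_e$.
By \eqref{dz}, the inverse map $(\varphi,\psi)$ has
$\nabla\varphi=q(\cos\theta,\sin\theta)$ and $\nabla\psi=\rho q(-\sin\theta,\cos\theta)$.
This gives \eqref{p1}--\eqref{p5}.
It also shows that $\nabla\varphi$ lies in $H^1(\Omega)\cap C(\overline\Omega)$ and is smooth except at $z_1$ and $z_2$.
Finally, $c_l\le q\le c_e$ and $\varphi\le\xi\le\ell$.
\end{proof}

\subsection{Solvability}

\begin{lemma}
\label{mono}
If $p_1\le p_2$ and $p_1\ne p_2$, then $\Theta(p_1)<\Theta(p_2)$.
\end{lemma}

\begin{proof}
By Proposition \ref{comparison}, $w=U_{p_2}-U_{p_1}\ge0$. In $D_{p_1}$ it solves
$$
w_{\varphi\varphi}+(aw)_{\psi\psi}=0,\qquad a=\int_0^1b(U_{p_1}+tw)\,dt>0,
$$
and $a$ is smooth up to the inlet.
Since $U_{p_2}>0$ off $\Sigma_{p_2}$, $w$ is positive at $(\zeta_1,m)$ or at $(\xi_1,0)$.
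Hence $w>0$ in $D_{p_1}$ by the strong maximum principle.
If $w(0,\psi)=0$ for some $\psi\in(0,m)$, the inlet condition gives $w_\varphi(0,\psi)=0$, contrary to Hopf's lemma.
So $w(0,\cdot)>0$ on $(0,m)$, and the claim follows from $f'>0$.
\end{proof}

\begin{lemma}
\label{cross}
If $\Theta(p_1)=\Theta(p_2)$ and $\zeta_1<\zeta_2$, then $\xi_1>\xi_2$ and $L(p_1)<L(p_2)$.
\end{lemma}

\begin{proof}
Lemma \ref{mono} gives $\xi_1>\xi_2$. Let $p=(\zeta_2,\xi)$ with $\xi_2<\xi<\xi_1$.
Then $\Theta(p)>\Theta(p_1)$, so $U_p>U_{p_1}$ at some point $X$ of the inlet.
By Proposition \ref{comparison}, a path in $\{U_p>U_{p_1}\}\subset\overline D_p$ joins $X$ to a point
$$
X'\in\Sigma_{p_1}\setminus\Sigma_p=[\zeta_1,\zeta_2)\times\{m\}.
$$
Suppose that $U_{p_1}>U_p$ at some $Y\in(0,\zeta_1)\times\{m\}$.
By the same proposition, a path in $\{U_{p_1}>U_p\}$ joins $Y$ to $\Sigma_p\setminus\Sigma_{p_1}\subset\{\varphi\ge\xi\}$.
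Stop it at its first point $Y'$ with $\varphi=\xi$.
The points $X,Y,X',Y'$ lie on $\partial D_p$ in this cyclic order, so the two paths meet.
This is impossible, as they lie in disjoint sets.

Hence $U_{p_1}\le U_p$ on $(0,\zeta_1)\times\{m\}$. Letting $\xi\downarrow\xi_2$ gives $U_{p_1}\le U_{p_2}$ there.
Since $q(\cdot)$ is decreasing,
$$
L(p_1)\le\int_0^{\zeta_1}\frac{d\varphi}{q(U_{p_2}(\varphi,m))}<L(p_2),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{reduction} and \ref{return} and Proposition \ref{fixed},
the admissible solutions correspond one-to-one to the points $p\in\mathscr P$ with
$\Theta(p)=\vartheta$ and $L(p)=R_0-R$.

We start from the radial flow. Condition \eqref{m} says that $f(0)<\vartheta/m<f(U_l)$,
so $f(\hat s)=\vartheta/m$ for some $\hat s\in(0,U_l)$.
By \eqref{key}, $\hat\zeta=\hat s/f(\hat s)<\ell$.
For $\hat p=(\hat\zeta,\hat\zeta)$ the solution is $U_{\hat p}=(\vartheta/m)(\hat\zeta-\varphi)^+$.
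Therefore $\Theta(\hat p)=\vartheta$, and since $1/q=R_0f'$,
$$
L(\hat p)=\frac{R_0m}{\vartheta}\big(f(\hat s)-f(0)\big)=R_0-\hat R .
$$

Next we solve $\Theta(\zeta,\xi)=\vartheta$ for $\xi$, using Lemma \ref{mono}.
There is no root if $\zeta>\hat\zeta$.
If $\zeta\le\hat\zeta$, then $\Theta(\zeta,\hat\zeta)\le\vartheta$.
So a root $\xi(\zeta)$ exists exactly when $\Theta(\zeta,\ell)\ge\vartheta$, and it is unique and lies in $[\hat\zeta,\ell]$.
The function $\Theta(\cdot,\ell)$ is continuous and increasing, and $\Theta(\hat\zeta,\ell)>\vartheta$.
Hence the set of such $\zeta$ is
$$
Z=[\zeta_*,\hat\zeta]\setminus\{0\}\qquad\mbox{for some }\zeta_*\in[0,\hat\zeta),
$$
and $\xi(\zeta_*)=\ell$ if $\zeta_*>0$.
The function $\xi(\cdot)$ is bounded and has a closed graph over $Z$, so it is continuous.

By Lemma \ref{cross}, $R(\zeta)=R_0-L(\zeta,\xi(\zeta))$ is strictly decreasing on $Z$.
It is continuous, and $R(\hat\zeta)=\hat R$.
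If $\zeta_*>0$, it maps $Z$ bijectively onto $[\hat R,R_*]$, where $R_*=R(\zeta_*)\in(\hat R,R_0)$.
If $\zeta_*=0$, then $0<L\le\zeta/c_l$ shows that it maps $Z$ bijectively onto $[\hat R,R_0)$, and we put $R_*=R_0$.
\end{proof}

\subsection{Properties of solutions}

\begin{proof}[Proof of Theorem \ref{props}]
Since $\sup_\Omega\varphi=\xi$, parts (iii) and (v) are contained in the preceding proof and Lemma \ref{cross}.
That proof also shows that $\zeta=\xi$ exactly when $R=\hat R$.

\smallskip
\emph{The inequalities.}
Those in (ii) follow from \eqref{angle} and from $0<U<U_l$ in $D_p$.
By \eqref{dz}, the free arcs are graphs with $W'=\tan\theta$ and $J'=-\tan\theta$.
Hopf's lemma and \eqref{chap} give $\theta_\varphi>0$ on $(\zeta,\xi)\times\{m\}$ and $\theta_\psi<0$ on $\{\xi\}\times(0,m)$.
This yields the inequalities in (i).

\smallskip
\emph{Regularity.}
The radial flow is smooth, so let $\zeta<\xi$.
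Consider the part of $D_p$ in an annulus $B_{2r}\setminus B_{r/2}$ about $(\zeta,m)$ or $(\xi,m)$, with $r$ small.
There $U$ solves a linear equation with H\"older coefficients and homogeneous conditions on the flat sides.
The rescaled Schauder estimate bounds $|\nabla U|$ on $\partial B_r$ by $C/r$ times the root mean square of $U$ over this set.
At $(\xi,m)$, \eqref{bound} then shows that $\nabla U$ is bounded.

At $(\zeta,m)$, stretch $\psi$ so that the coefficient $b(U)$ equals $1$ at that point.
Put $E(r)=\int_{D_p\cap B_r}|\nabla U|^2$, and let $\|\cdot\|$ be the $L^2$ norm on the half circle $D_p\cap\partial B_r$.
As $U$ vanishes at one end of this arc, Wirtinger's inequality gives $\|U\|\le2r\|U_\tau\|$,
where $U_\tau$ is the derivative in arc length.
Given $\varepsilon>0$, multiply the equation by $U$ and integrate over the half disc. For small $r$,
$$
(1-\varepsilon)E(r)\le\|U\|\big(\|U_r\|+\varepsilon\|\nabla U\|\big)
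\le(1+2\varepsilon)r\|\nabla U\|^2=(1+2\varepsilon)rE'(r).
$$
Thus $E(r)=O(r^{2\alpha})$ for every $\alpha<1/2$.
By Wirtinger's inequality the root mean square above is $O(r^\alpha)$, and so $|\nabla U|=O(r^{\alpha-1})$.
Since $|\nabla\theta|\le C|\nabla U|$, both $U$ and $\theta$ lie in $C^\alpha(\overline D_p)$
and are locally Lipschitz away from $(\zeta,m)$.
Together with Proposition \ref{fixed} and \eqref{inj}, this gives the regularity in (i) and (ii).

\smallskip
\emph{Continuity in $R$.}
The point $p$ depends continuously on $R$, and hence so does $U_p$.
Rescale $\varphi$ so that the rectangles $D_p$ coincide.
The angles $\theta$ are equicontinuous by \eqref{morrey}.
The equations \eqref{chap} pass to uniform limits in the sense of distributions,
because $b(U)U_\psi$ is the $\psi$-derivative of a smooth function of $U$.
So $\theta$, and then $z$ by \eqref{dz}, depend continuously on $R$ in the supremum norm.
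With \eqref{inj} this proves (iv).
\end{proof}

\end{document}
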